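\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Coloring Hasse diagrams of bounded dimension or girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
Suk and Tomon conjectured that every Hasse diagram on $n$ vertices has chromatic number at most $n^{1/2-\eps}$, for some absolute $\eps>0$. We prove such a power saving in every fixed dimension: the Hasse diagram of a $d$-dimensional poset can be colored with $O(d^{3/2}n^{\frac12-\frac1{4d+2}})$ colors.

In arbitrary dimension, we show that Hasse diagrams of girth at least five have chromatic number at most $\sqrt n\,e^{-\Omega(\sqrt{\log n\log\log n})}$. For general graphs of girth five, only a logarithmic saving over $\sqrt n$ is known. Our bound also applies to disjointness graphs of grounded curves of girth at least five. We do not settle the conjecture for all Hasse diagrams.
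\end{abstract}

\section{Introduction}

For a graph $G$, we write $\alpha(G)$ for its independence number and $\chi(G)$ for its chromatic number. Logarithms are natural. The \emph{Hasse diagram} of a poset $(P,<)$ is the graph on $P$ whose edges are the pairs $u<v$ with no element strictly between them. The \emph{dimension} of $P$ is the least number of linear orders whose intersection is $<$.

Hasse diagrams contain no triangles. By a theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, triangle-free graphs on $n$ vertices have chromatic number $O(\sqrt{n/\log n})$, and Kim \cite{Kim} showed that this order is attained. Can Hasse diagrams be colored with substantially fewer colors? For a long time, all known examples had chromatic number $O(\log n)$; see \cite{PT}. Then Suk and Tomon \cite{ST} used point-line incidences to construct Hasse diagrams of chromatic number $\Omega(n^{1/4})$, and Hasse diagrams of any fixed girth with polynomial chromatic number. They conjectured that the upper bound can be lowered to $n^{1/2-\eps}$.

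To our knowledge, the only dimension $d\geq2$ in which a power saving was known is $d=2$. There it follows from work on Delaunay graphs with respect to rectangles. After results of Ajwani, Elbassioni, Govindarajan and Ray \cite{AEGR} and of Chan \cite{Chan}, Keller \cite{Keller} recently proved the bound $n^{O(1/\log\log n)}$, while Tomon \cite{TomonBox} gave examples that need $e^{\Omega(\sqrt{\log n})}$ colors. Our first result is a power saving in every dimension.

\begin{theorem}\label{thm:dim}
Let $d\geq2$, and let $G$ be the Hasse diagram of an $n$-element poset of dimension at most $d$. Then
$$\alpha(G)\geq \frac{n^{\frac12+\frac1{4d+2}}}{12d^{3/2}}\qquad\text{and}\qquad \chi(G)\leq 30d^{3/2}\,n^{\frac12-\frac1{4d+2}}.$$
\end{theorem}

Next, we drop the condition on the dimension and forbid cycles of length four instead. Erd\H{o}s conjectured that every $C_4$-free graph on $n$ vertices has an independent set of size $\Omega(n^{1/2+\eps})$; see \cite{CG}. The best known bound is $\Omega(\sqrt n\log n)$, due to Szemer\'edi; see \cite{CLRZ}. For Hasse diagrams we gain more than any power of the logarithm.

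\begin{theorem}\label{thm:girth}
There is a constant $c'>0$ such that, for all sufficiently large $n$, every Hasse diagram $G$ on $n$ vertices of girth at least five satisfies
$$\alpha(G)\geq\sqrt n\,e^{c'\sqrt{\log n\log\log n}}\qquad\text{and}\qquad\chi(G)\leq\sqrt n\,e^{-c'\sqrt{\log n\log\log n}}.$$
\end{theorem}

The girth is used only through the fact that any $m$ vertices of a $C_4$-free graph span at most $m^{3/2}$ edges \cite{KST}. We can afford far more edges than that, and Theorem \ref{thm:girth} is the case of the smallest admissible $\Lambda$ in the following result.

\begin{theorem}\label{thm:sparse}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$. Let $\Lambda\geq e^{\sqrt{\log n\log\log n}}$ be an integer, and put $\eps=c\frac{\log\log n}{\log\Lambda}$. Let $G$ be a Hasse diagram on $n$ vertices in which, for every $m$, any $m$ vertices span at most $\Lambda m^{3/2}$ edges. Then
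$$\alpha(G)\geq\frac{n^{1/2+\eps}}{2\log n}\qquad\text{and}\qquad\chi(G)\leq5n^{1/2-\eps}\log n.$$
\end{theorem}

Taking $\Lambda=\lceil n^{\delta}\rceil$ gives a statement about all Hasse diagrams.

\begin{corollary}\label{cor:dense}
For every $A>0$ there is $\delta>0$ with the following property. If $n$ is sufficiently large and $G$ is a Hasse diagram on $n$ vertices with $\chi(G)\geq\sqrt n/(\log n)^A$, then some set of $m$ vertices spans more than $n^{\delta}m^{3/2}$ edges.
\end{corollary}

The two proofs are quite different. For Theorem \ref{thm:dim}, we show that after deleting at most half of the vertices, every edge lies inside a part of one of $d$ partitions whose parts have size $O(d\alpha(G))$. We then remove most edges from all the parts at once. For Theorem \ref{thm:sparse}, we use the order to arrange the vertices into groups, and apply the Ajtai--Koml\'os--Szemer\'edi theorem to a graph on the groups. This can be repeated inside the groups, and the logarithmic gains from different scales multiply.

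\subsection{Geometric graphs}

The \emph{disjointness graph} of a family of curves joins two curves if they have no common point. A family is \emph{grounded} if its curves lie in a half-plane and each has an endpoint on the boundary line. By a theorem of Middendorf and Pfeiffer \cite{MP}, the triangle-free disjointness graphs of grounded families are exactly the Hasse diagrams. Suk and Tomon used one direction of this equivalence to turn their examples into families of curves. The other direction turns Theorem \ref{thm:girth} into an upper bound.

\begin{corollary}
If the disjointness graph of a grounded family of $n$ curves has girth at least five, then the family can be partitioned into $\sqrt n\,e^{-\Omega(\sqrt{\log n\log\log n})}$ subfamilies of pairwise intersecting curves.
\end{corollary}

Theorem \ref{thm:dim} also has a geometric reading. Take $n$ points in $\mathbb{R}^d$, no two sharing a coordinate. Their Delaunay graph with respect to boxes joins $p$ and $q$ if the axis-parallel box spanned by $p$ and $q$ contains no third point. The edges for which $q-p$ lies in a prescribed orthant form the Hasse diagram of a poset of dimension at most $d$. So the graph formed by these edges has chromatic number $O_d(n^{d/(2d+1)})$.

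\section{Hasse diagrams of bounded dimension}

This section contains the proof of Theorem \ref{thm:dim}. We start with three standard facts. First, neighborhoods in a triangle-free graph are independent. Hence, if such a graph has $m$ vertices and independence number $\alpha$, then $\alpha(\alpha+1)\geq m$, and so
\begin{equation}\label{eq:ramsey}
\alpha\geq\sqrt{m/2}.
\end{equation}
Second, by the Motzkin--Straus theorem \cite{MS}, every nonnegative function $f$ on the vertices of a graph $G$ satisfies
\begin{equation}\label{eq:ms}
\Big(\sum_v f(v)\Big)^2\leq\alpha(G)\Big(\sum_v f(v)^2+2\sum_{uv\in E(G)}f(u)f(v)\Big).
\end{equation}
The third fact converts independent sets into colorings.

\begin{claim}\label{claim:color}
Let $0<\beta<1$, and let $G$ be a graph on $n$ vertices in which every set $X$ of vertices contains an independent set of size at least $|X|^\beta/C$. Then $\chi(G)\leq Cn^{1-\beta}/(1-\beta)$.
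\end{claim}

\begin{proof}
Remove maximum independent sets one after the other. If $m$ is the number of remaining vertices, then by concavity each removal decreases $m^{1-\beta}$ by at least $(1-\beta)/C$.
\end{proof}

Let $G$ be the Hasse diagram of $P$, and let the order of $P$ be the intersection of the linear orders $<_1,\dots,<_d$. For $X\subset P$, the graph $G[X]$ is a subgraph of the Hasse diagram of $X$, and $X$ has dimension at most $d$. By Claim \ref{claim:color}, it therefore suffices to prove the bound on $\alpha=\alpha(G)$. We may assume that $\alpha\leq n/4$.

Put $m=4d\alpha$. For each $i$, cut the order $<_i$ into $\lceil n/m\rceil$ intervals of size at most $m$, which we call the \emph{$i$-slabs}.

\begin{claim}\label{claim:slabs}
There is a set $U\subset P$ with $|U|\geq n/2$ such that every edge of $G[U]$ is contained in a slab.
\end{claim}

\begin{proof}
Antichains are independent in $G$, so by Dilworth's theorem $P$ can be partitioned into at most $\alpha$ chains. If $u$ is not the last element of its chain, let $u^+$ be the next one. Let $U$ be the set of those $u$ for which $u^+$ exists and lies in the same $i$-slab as $u$ for every $i$. A chain is increasing in each $<_i$, so it moves to a new $i$-slab fewer than $n/m$ times. Therefore $|P\setminus U|\leq\alpha+\alpha dn/m\leq n/2$.

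Let $uv$ be an edge with $u\in U$ and $u<v$. If $v=u^+$, we are done. Otherwise $u^+\not<v$, so there is an $i$ with $u<_iv<_iu^+$. Then $v$ lies in the $i$-slab of $u$.
\end{proof}

Let $t=\lceil64d^2\alpha^2/n\rceil$. By \eqref{eq:ramsey}, we have $t\leq128d^2\alpha^2/n$. For every $i$ and every $i$-slab $T$, remove from $T\cap U$ independent sets of size at least $m/t$ for as long as possible. This gives a partition
$$T\cap U=T_0\cup T_1\cup\dots\cup T_t,$$
where $T_1,\dots,T_t$ are independent (and possibly empty) and $T_0$ is what is left. As $G$ is triangle-free, all degrees in $G[T_0]$ are less than $m/t$.

Independently for every $i$ and every $i$-slab $T$, choose one part at random, taking $T_0$ with probability $1-\frac1d$ and each of the other parts with probability $\frac1{dt}$. The large probability of $T_0$ is what allows us to handle edges that lie in several slabs. For $v\in U$, let $f_i(v)=0$ if the part containing $v$ in its $i$-slab is not chosen, and otherwise let $f_i(v)$ be the reciprocal of the probability of that part. Put $f(v)=\prod_{i=1}^d f_i(v)$, and let $f$ vanish outside $U$. For $v\in U$ we have
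$$\E f(v)=1\qquad\text{and}\qquad\E f(v)^2\leq(dt)^d.$$

\begin{claim}\label{claim:edges}
$\sum_{uv\in E(G)}\E f(u)f(v)\leq2d|U|m/t$.
\end{claim}

\begin{proof}
Let $uv$ be an edge of $G[U]$. If $u$ and $v$ lie in different $i$-slabs, then $\E f_i(u)f_i(v)=1$. If they lie in the same $i$-slab $T$, then this expectation is $(1-\frac1d)^{-1}$ when $u,v\in T_0$, and it is $0$ otherwise, because then $u$ and $v$ lie in different parts. Hence $\E f(u)f(v)\leq(1-\frac1d)^{-d}\leq4$. Moreover, by Claim \ref{claim:slabs}, this expectation is $0$ unless $u,v\in T_0$ for some slab $T$. There are at most $d|U|m/(2t)$ such edges.
\end{proof}

Take expectations in \eqref{eq:ms}. The left side has expectation at least $|U|^2$, so after dividing by $|U|$ we get
$$\frac n2\leq\alpha\Big((dt)^d+\frac{4dm}t\Big)\leq\alpha(dt)^d+\frac n4.$$
Thus $n\leq4\alpha(128d^3\alpha^2/n)^d$. It follows that
$$n^{d+1}\leq4(128d^3)^d\alpha^{2d+1}\leq(12d^{3/2}\alpha)^{2d+1},$$
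which proves Theorem \ref{thm:dim}.\hfill$\Box$

\section{Girth five}

In this section we prove Theorem \ref{thm:sparse}, and with it Theorem \ref{thm:girth}. We use the theorem of Ajtai, Koml\'os and Szemer\'edi in the following form.

\begin{lemma}[\cite{AKS}]\label{lemma:aks}
There is a constant $\gamma>0$ such that, for $D\geq3$, every triangle-free graph with $x$ vertices and maximum degree at most $D$ has an independent set of size at least $\gamma x(\log D)/D$.
\end{lemma}

Define absolute constants by $a_{16}=0$ and, for $i=16,15,\dots,1$,
$$m_i=a_i+4i+12,\qquad r_i=m_i+2a_i+i+3,\qquad a_{i-1}=a_i+20r_i+1.$$
We prove the theorem with $c=1/(5a_0+5)$. Put $L=\log n$ and $R=\Lambda^{a_0}$. As $n$ is large, we have $\eps\leq1/10$ and
\begin{equation}\label{eq:param}
L^{15}\leq\Lambda,\qquad\log\Lambda\geq\sqrt L,\qquad n^\eps\leq\Lambda,\qquad(R\Lambda)^{5\eps}=L.
\end{equation}
Let
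$$\varphi(x)=\frac{x^{1/2+\eps}}{2L}.$$
We show that every set $X$ of vertices contains an independent set of size at least $\varphi(|X|)$. By Claim \ref{claim:color}, this implies both assertions of the theorem.

Suppose not, let $S$ be a smallest counterexample, and put $s=|S|$. By \eqref{eq:ramsey} we have $s^\eps>L$, that is, $s>(R\Lambda)^5$. From now on, all vertices belong to $S$. The plan is to find many long chains of large sets in $S$, losing a fixed power of $L$, and then to gain a larger power of $L$ from sixteen applications of Lemma \ref{lemma:aks}.

For a nonempty $U\subset S$, let $\lambda(U)$ be the largest size of an \emph{interval} $\{x\in U:a\leq x\leq b\}$ with $a,b\in U$. We first show that large sets contain large intervals.

\begin{claim}\label{claim:interval}
Every nonempty $U\subset S$ satisfies $\lambda(U)\geq s\big(\frac{|U|}{L^5s}\big)^{2+5\eps}$.
\end{claim}

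\begin{proof}
Since $(2+5\eps)(\frac12-\eps)\geq1$, it is enough to prove that
\begin{equation}\label{eq:interval}
|U|\,\lambda(U)^{-(1/2-\eps)}\leq L^5s^{1/2+\eps}.
\end{equation}
We may assume that $U$ maximizes the left side. Write $\lambda=\lambda(U)$.

There are a number $D$ and a set $X\subset U$ with $|X|\geq|U|/(2L)$ such that, for every $x\in X$, the number of $z\in U$ with $z\leq x$ lies in $[D,2D)$. Fix $y\in X$ and count the pairs $(z,x)\in U\times X$ with $z\leq x\leq y$. There are at most $2D\lambda$ of them, and each $x\in X$ with $x\leq y$ appears in at least $D$. So at most $2\lambda$ elements $x\in X$ satisfy $x\leq y$. By averaging, for at least half of the elements $y\in X$ there are at most $4\lambda$ elements $x\in X$ with $x\geq y$. Let $Y$ be the set of these $y$.

If $Y'\subset Y$ and $|Y'|\geq|Y|/2\geq|U|/(8L)$, then the choice of $U$ gives $\lambda(Y')\geq\lambda/(8L)^{5/2}\geq\lambda/L^3$. Put $k=\lceil\lambda/L^3\rceil$, and note that $k\leq\lambda$ and $k<s$. We can greedily find disjoint $k$-element sets $Z_1,\dots,Z_j$, each contained in an interval of $Y$, with $jk\geq|U|/(8L)$. An element of $Y$ that is comparable to some element of the interval between $a$ and $b$ is at least $a$ or at most $b$. So for each $Z_i$ there are at most $6\lambda$ such elements.

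Keep each $Z_i$ independently with probability $\rho=k/(24\lambda)$. Then delete from every kept set the elements that are comparable to an element of another kept set. The expected number of surviving elements is at least
$$\rho jk-6\lambda j\rho^2=\tfrac34\rho jk\geq\frac{|U|}{256L^4}.$$
Fix an outcome with at least this many. There are no edges between the surviving parts of different sets. As $\varphi(x)/x$ is decreasing, the minimality of $S$ shows that each surviving part has an independent set containing at least a $\varphi(\lambda)/\lambda$ fraction of its elements. Hence
$$\frac{|U|}{256L^4}\cdot\frac{\varphi(\lambda)}\lambda\leq\alpha(G[S])<\varphi(s),$$
which gives \eqref{eq:interval}.
\end{proof}

We apply this claim in two ways. Put $\ell=\lfloor s/(R^2L^{12})\rfloor$, so that
\begin{equation}\label{eq:ell}
s\leq2R^2L^{12}\ell.
\end{equation}
A \emph{ladder} of length $h$ is a sequence $B_1,\dots,B_h$ of $\ell$-element sets, called \emph{blocks}, such that every element of $B_j$ is less than every element of $B_{j+1}$. A \emph{$(w,h)$-system} is a family of $w$ vertex-disjoint ladders of length $h$. The auxiliary order in the next proof comes from the work of Fox \cite{Fox} and of Fox and Pham \cite{FP} on multipartite versions of Dilworth's theorem.

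\begin{claim}\label{claim:ladders}
$S$ contains an $(R,R)$-system.
\end{claim}

\begin{proof}
As $R^2\ell\leq s/2$, it is enough to find a ladder of length $R$ in every $U\subset S$ with $|U|\geq s/2$. For $u,v\in U$, write $u\prec v$ if at least $\ell$ elements $x\in U$ satisfy $u<x<v$. This is a partial order, and a chain of $R+1$ elements in it yields a ladder of length $R$. If there is no such chain, then $\prec$ has an antichain $A$ with $|A|\geq s/(2R)$. Then $\lambda(A)\leq\ell+1$. But Claim \ref{claim:interval} and \eqref{eq:param} give
$$\lambda(A)\geq s(2RL^5)^{-2-5\eps}\geq\frac s{4R^2L^{11}}>\ell+1,$$
a contradiction.
\end{proof}

\begin{claim}\label{claim:cells}
Let $\delta=\Lambda^{-r}$, where $r$ is a positive integer. All but at most $\delta s$ elements of $S$ can be partitioned into at most $\delta^{-10}$ sets, called \emph{cells}, with the following property. For every cell $Q$ there is a set $\partial Q$ of size at most $2\delta s$ such that, for all $v\in S\setminus\partial Q$ and $x,x'\in Q$,
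$$x\leq v\iff x'\leq v\qquad\text{and}\qquad v\leq x\iff v\leq x'.$$
\end{claim}

\begin{proof}
For $x\in S$, let $x^\uparrow=\{v\in S:v\geq x\}$ and $x^\downarrow=\{v\in S:v\leq x\}$. Suppose that more than $\delta s$ elements are not yet in cells. Among them there is a set $U$ of size at least $\delta^3s$ on which each of $|x^\uparrow|$ and $|x^\downarrow|$ varies by at most $\delta s$. By Claim \ref{claim:interval}, $U$ has an interval $Q$ of size at least $(\delta^3/L^5)^3s\geq\delta^{10}s$. Let $a\leq b$ be its endpoints. We take $Q$ as the next cell, with
$$\partial Q=(a^\uparrow\setminus b^\uparrow)\cup(b^\downarrow\setminus a^\downarrow).$$
Since $b^\uparrow\subset a^\uparrow$ and $a^\downarrow\subset b^\downarrow$, this set has size at most $2\delta s$. If $v\notin\partial Q$ and $x\leq v$ for some $x\in Q$, then $a\leq v$, hence $b\leq v$, and hence $x'\leq v$ for all $x'\in Q$. The other equivalence is symmetric.
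\end{proof}

By the minimality of $S$ and Claim \ref{claim:color}, every block can be properly colored with $q=\lfloor3\ell/\varphi(\ell)\rfloor$ colors. Put $p=1/q$. Then
\begin{equation}\label{eq:p}
\varphi(\ell)/3\leq p\ell\leq\varphi(\ell)\leq\Lambda\sqrt\ell.
\end{equation}
For a set $I$ of vertices, let $e(I)$ be the number of edges of $G[I]$. Then $I$ contains an independent set of size at least $|I|-e(I)$. The following lemma is the main part of the proof. Let $\gamma_i=\frac12(\gamma/10^4)^i$.

\begin{lemma}\label{lemma:main}
Let $0\leq i\leq16$ and $R\Lambda^{-a_i}\leq w,h\leq R$. For every $(w,h)$-system there is a random subset $I$ of its vertices such that $\PP(v\in I)\leq\Lambda^ip/w$ for every $v$, and
$$\E\big(|I|-e(I)\big)\geq\gamma_i(\log\Lambda)^i\,hp\ell.$$
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$, choose one of the ladders uniformly at random, and take a uniformly random color class from each of its blocks $B_1,B_3,B_5,\dots$. The union is an independent set of expected size at least $hp\ell/2$, and it contains each vertex with probability at most $p/w$.

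Let $i\geq1$, and put
$$a=a_i,\quad M=\Lambda^{m_i},\quad\delta=\Lambda^{-r_i},\quad h'=\Big\lfloor\frac h{3M}\Big\rfloor,\quad w'=\Big\lfloor\frac{\delta^{20}w}4\Big\rfloor,\quad K=\frac w{w'}.$$
Then $h'\geq h/(4M)$, $K\geq\Lambda$ and $R\Lambda^{-a_{i-1}}\leq w',h'\leq R$. The system has $N=wh\ell$ vertices, and \eqref{eq:ell} gives
\begin{equation}\label{eq:N}
s\leq\Lambda^{2a+1}N.
\end{equation}
Fix the cells given by Claim \ref{claim:cells} for this $\delta$.

\medskip\noindent\emph{Segments.}
From each ladder, take $M$ disjoint \emph{segments}, each consisting of $3h'$ consecutive blocks. The middle $h'$ blocks of a segment form its \emph{core}. For every segment $\sigma$, mark a uniformly random vertex $x_\sigma$ of its first $h'$ blocks and a uniformly random vertex $y_\sigma$ of its last $h'$ blocks, all choices being independent. Call $\sigma$ \emph{covered} if both $x_\sigma$ and $y_\sigma$ lie in cells, say $Q$ and $Q'$, and in this case let $\partial\sigma=\partial Q\cup\partial Q'$.

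Define a graph $H$ on the covered segments. Two distinct segments $\sigma,\tau$ are adjacent if, possibly after exchanging their roles,
\begin{itemize}
\item[(A)] $x_\sigma\leq y_\tau$ and $y_\sigma\not\leq x_\tau$, or
\item[(B)] $x_\tau\in\partial\sigma$ or $y_\tau\in\partial\sigma$.
\end{itemize}
Segments of the same ladder never satisfy (A). Consider two different ladders, with segments $\sigma_1,\dots,\sigma_M$ and $\tau_1,\dots,\tau_M$ in increasing order. If $j<j'$ and $k>k'$, then $(\sigma_j,\tau_k)$ and $(\sigma_{j'},\tau_{k'})$ cannot both satisfy (A), as that would give $y_{\sigma_j}<x_{\sigma_{j'}}\leq y_{\tau_{k'}}<x_{\tau_k}$. So fewer than $2M$ pairs $(\sigma_j,\tau_k)$ satisfy (A), and (A) accounts for at most $2w^2M$ edges in total.

By \eqref{eq:N}, each vertex is marked with probability at most $1/(h'\ell)\leq4wM\Lambda^{2a+1}/s$. Hence the expected number of marked vertices in a fixed set of size at most $4\delta s$ is at most $16\delta M\Lambda^{2a+1}w\leq w/\Lambda$. Apply this to the set of vertices outside the cells, and to each $\partial\sigma$ after conditioning on the marks of $\sigma$. We find that, in expectation, at most $w/\Lambda$ segments are not covered and at most $w^2M/\Lambda$ pairs satisfy (B). By Markov's inequality, we can fix the marks so that $H$ has at least $3wM/4$ vertices and at most $3w^2M$ edges.

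\medskip\noindent\emph{Groups.}
Classify the covered segments $\sigma$ according to the cell of $x_\sigma$ and the cell of $y_\sigma$. Cut each of the at most $\delta^{-20}$ classes into \emph{groups} of exactly $w'$ segments, discarding fewer than $w'$ segments from each class. At most $w/4$ segments are discarded, so the number of groups is between $KM/2$ and $KM$. The cores of the segments of a group $Z$ form a $(w',h')$-system, whose vertex set we denote by $V_Z$. The set $\partial\sigma$ is the same for all $\sigma\in Z$, and we denote it by $\partial Z$.

Choose a representative segment from every group, and join two groups if their representatives are adjacent in $H$. By averaging, this can be done so that there are at most $3w^2M/(w')^2=3K^2M$ edges. The average degree is then at most $12K$. Discard the groups of degree more than $24K$, and let $\Gamma$ be the remaining graph. It has between $KM/4$ and $KM$ vertices, and its maximum degree is at most $24K$.

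The graph $\Gamma$ controls the edges of $G$ in the following sense.
\begin{itemize}
\item[$(*)$] If $Y,Z$ are distinct nonadjacent vertices of $\Gamma$, then $G$ has no edge between $V_Y\setminus\partial Z$ and $V_Z\setminus\partial Y$.
\end{itemize}
Indeed, by symmetry it is enough to consider $u\in V_Y$ and $v\in V_Z\setminus\partial Y$ with $u<v$. Let $\sigma$ and $\tau$ be the representatives of $Y$ and $Z$, and let $u$ and $v$ lie in the cores of $\sigma'\in Y$ and $\tau'\in Z$. As (B) fails, neither $x_\sigma$ nor $y_\sigma$ lies in $\partial Z$. We now use the property of cells four times. From $x_{\sigma'}<u<v$ we get $x_\sigma\leq v$. Then $x_\sigma\leq y_{\tau'}$, and so $x_\sigma\leq y_\tau$. As (A) fails, it follows that $y_\sigma\leq x_\tau$, and so $y_\sigma\leq x_{\tau'}<v$. This gives $y_{\sigma'}\leq v$. Since $y_{\sigma'}$ and $v$ belong to different segments, we have $u<y_{\sigma'}<v$. So $uv$ is not an edge, which proves $(*)$.

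\medskip\noindent\emph{Rich edges.}
Call an edge of $\Gamma$ \emph{rich} if it lies in at least $K/\Lambda^3$ triangles of $\Gamma$. Let $F$ be the set of edges of $G$ that join $V_Y$ to $V_Z$ for some rich edge $YZ$. For a vertex $X$ of $\Gamma$, let $W_X$ be the union of the sets $V_Y$ over all neighbors $Y$ of $X$. Then $|W_X|\leq24Kw'h'\ell\leq8N/M$, and every edge of $F$ lies inside $W_X$ for at least $K/\Lambda^3$ choices of $X$. By the hypothesis of Theorem \ref{thm:sparse},
\begin{equation}\label{eq:rich}
|F|\leq\frac{\Lambda^3}K\cdot KM\cdot\Lambda\Big(\frac{8N}M\Big)^{3/2}\leq\frac{23\Lambda^4N^{3/2}}{\sqrt M}.
\end{equation}
Let $\Gamma'$ be obtained from $\Gamma$ by deleting the rich edges. It has at most $12K^2M$ edges and at most $4K^3M/\Lambda^3$ triangles.

\medskip\noindent\emph{Choosing the groups.}
Sample the vertices of $\Gamma'$ independently with probability $\Lambda/K$. In expectation, the induced subgraph has at least $\Lambda M/4$ vertices, at most $12\Lambda^2M$ edges and at most $4M$ triangles. Delete its vertices of degree more than $200\Lambda$, and one vertex of each triangle. The expected number of remaining vertices is at least
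$$\frac{\Lambda M}4-\frac{24\Lambda^2M}{200\Lambda}-4M\geq\frac{\Lambda M}{10}.$$
By Lemma \ref{lemma:aks}, the sample contains a set $\mathcal J$ that is independent in $\Gamma'$ and satisfies
$$\E|\mathcal J|\geq\frac{\gamma M\log\Lambda}{2000}.$$

For every vertex $Z$ of $\Gamma$, let $I_Z\subset V_Z$ be the random set given by the induction hypothesis. We take these sets independent of each other and of the sample. Define
$$I=\bigcup_{Z\in\mathcal J}\Big(I_Z\setminus\bigcup_{Y\in\mathcal J\setminus\{Z\}}\partial Y\Big).$$
For $v\in V_Z$, let $\mathcal E_v$ be the event that $Z$ is sampled and $v\in I_Z$. This event is necessary for $v\in I$, and
$$\PP(\mathcal E_v)\leq\frac\Lambda K\cdot\frac{\Lambda^{i-1}p}{w'}=\frac{\Lambda^ip}w.$$
This is the first assertion of the lemma.

For the second, we estimate two losses. A vertex $v\in V_Z$ is removed in the definition of $I$ only if $\mathcal E_v$ holds and some group $Y\neq Z$ with $v\in\partial Y$ is sampled. By \eqref{eq:N}, the expected number of removed vertices is at most
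$$KM\cdot\frac\Lambda K\cdot4\delta s\cdot\frac{\Lambda^ip}w\leq4\delta M\Lambda^{i+2a+2}\,hp\ell=\frac4\Lambda\,hp\ell.$$
Next, by $(*)$, every edge of $G[I]$ between two different groups belongs to $F$. For $uv\in F$, the events $\mathcal E_u$ and $\mathcal E_v$ are independent. By \eqref{eq:p}, we have $p\sqrt N/w=p\sqrt\ell\sqrt{h/w}\leq\Lambda^{1+a/2}$. So by \eqref{eq:rich}, the expected number of such edges is at most
$$|F|\Big(\frac{\Lambda^ip}w\Big)^2\leq\frac{23\Lambda^{2i+4}}{\sqrt M}\cdot\frac{p\sqrt N}w\cdot hp\ell\leq\frac{23}\Lambda\,hp\ell.$$
As $\mathcal J$ is independent of the sets $I_Z$ and $Mh'\geq h/4$, we conclude that
$$\E\big(|I|-e(I)\big)\geq\frac{\gamma M\log\Lambda}{2000}\cdot\gamma_{i-1}(\log\Lambda)^{i-1}h'p\ell-\frac{27}\Lambda\,hp\ell\geq\gamma_i(\log\Lambda)^ihp\ell.$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
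Apply Lemma \ref{lemma:main} with $i=16$ to the $(R,R)$-system from Claim \ref{claim:ladders}. By \eqref{eq:param} and \eqref{eq:p},
$$\alpha(G[S])\geq\gamma_{16}(\log\Lambda)^{16}Rp\ell\geq\frac{\gamma_{16}}3L^8R\,\varphi(\ell).$$
On the other hand, \eqref{eq:ell} and \eqref{eq:param} give
$$\varphi(s)\leq(2R^2L^{12})^{1/2+\eps}\varphi(\ell)\leq2L^7R\,\varphi(\ell).$$
As $n$ is large, $\alpha(G[S])\geq\varphi(s)$. This contradicts the choice of $S$.
\end{proof}

\section{Concluding remarks}

Our results fall short of the conjecture of Suk and Tomon in two ways: the saving in Theorem \ref{thm:dim} depends on the dimension, and the saving in Theorem \ref{thm:sparse} is smaller than any power of $n$. They do restrict where Hasse diagrams of nearly maximal chromatic number can be found. By Theorem \ref{thm:dim}, a sequence of Hasse diagrams with chromatic number $n^{1/2-o(1)}$ must come from posets whose dimension tends to infinity. If the chromatic number is within a fixed power of $\log n$ of $\sqrt n$, then the dimension is $\Omega(\log n/\log\log n)$, and by Corollary \ref{cor:dense} some $m$ vertices span $n^{\Omega(1)}m^{3/2}$ edges.

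After Claim \ref{claim:slabs}, the proof of Theorem \ref{thm:dim} uses only that $G$ is triangle-free. So the bound $\alpha(G)=\Omega_d(n^{(d+1)/(2d+1)})$ holds for every triangle-free graph $G$ that has $d$ vertex partitions, with parts of size $O_d(\alpha(G))$, such that every edge lies inside a part.

The density hypothesis of Theorem \ref{thm:sparse} is used only in \eqref{eq:rich}. To make the edges in $F$ negligible, we had to take $M$ larger than the gain already made inside the blocks. This limits the number of scales at which we can apply Lemma \ref{lemma:aks}. The following common special case of the conjectures of Erd\H{o}s and of Suk and Tomon is left open.

\begin{problem}
Is there an $\eps>0$ such that every Hasse diagram on $n$ vertices of girth at least five has an independent set of size $\Omega(n^{1/2+\eps})$?
\end{problem}

\end{document}
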